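\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\def\R{\mathbb R}
\def\Sp{\mathbb S^2}
\def\d{\,\mathrm d}
\def\Q{\mathcal Q}
\def\J{\mathcal J}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\m{\mathbf m}
\def\N{\mathsf N}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\sgn{\operatorname{sgn}}

\title[Unique steady state for every restitution coefficient]{Uniqueness for every restitution coefficient of the equilibrium state of inelastic hard spheres in a particle bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the steady states of a spatially homogeneous gas of inelastic hard spheres which also collide with a Maxwellian host medium. For all restitution coefficients $\alpha,e\in[0,1]$ and every mass, we prove that there is exactly one steady state with finite third moment. Uniqueness was previously known only for $\alpha$ close to $1$. Among states of finite energy, we also determine exactly which moment must be finite for uniqueness to hold. The proof is not perturbative. A dissipation inequality for the quadratic form with kernel $|v-w|^3$ shows that steady states are radially symmetric, and the radial flow is a strict contraction for the Wasserstein distance between energy distributions.
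\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical context: granular gases in a host medium}
A gas of inelastic hard spheres loses energy at each collision, so it can sustain a non-trivial steady state only if it is driven. When the energy comes from collisions with a host medium at equilibrium, the velocity distribution solves
\begin{equation}\label{BE}
\partial_tf=\Q_\alpha(f,f)+\Q_e(f,\M_0).
\end{equation}
Here $\Q_\alpha$ is the hard-sphere collision operator with restitution coefficient $\alpha$ (see Section \ref{sec:model}), and $\M_0$ is the Maxwellian with unit mass, bulk velocity $u_0$ and temperature $\Theta_0>0$. Mass is the only conserved quantity.

Steady states of \eqref{BE} were constructed by Bisi, Carrillo and Lods \cite{BiCaLo}. Bisi, Ca\~nizo and Lods \cite[Theorem 1.1]{BCL} proved uniqueness for $\alpha\in(\alpha_0,1]$, for some $\alpha_0$. They perturb the elastic problem, as Mischler and Mouhot \cite{MM1,MM2} had done for other forcing terms. Exponential convergence to equilibrium was later obtained by Ca\~nizo and Lods \cite{CL} for $e=1$, and by Sanabria \cite{Sa} for spatially inhomogeneous data near equilibrium. Both works again take $\alpha$ close to $1$. For Maxwell molecules, contractive metrics remove this restriction \cite{Ta,CT}. For hard spheres, we know of no uniqueness result for \eqref{BE} outside the weakly inelastic regime.

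\subsection{Description of the problem and main results}
A \emph{steady state} is a nonnegative finite measure $F$ on $\R^3$, with finite first moment, such that
\begin{equation}\label{steady}
\Q_\alpha(F,F)+\Q_e(F,\M_0)=0 .
\end{equation}
Our main result is the following.

\begin{theo}\label{main}
Let $\alpha,e\in[0,1]$ and $\varrho>0$. There is exactly one steady state $F$ with mass $\varrho$ and finite third moment. It is an integrable function, it is radially symmetric about $u_0$, and all its moments are finite.
\end{theo}

The role of the moment assumption can be described exactly. To a restitution coefficient $\alpha$ we associate
$$\lambda=\frac{1+\alpha}2,\quad \beta=1-\lambda,\quad \gamma=1+\beta,\qquad
a_\alpha(p)=\frac{2(1-\beta^{p+2})}{(1-\beta^2)(p+2)},\quad \tilde a_\alpha(p)=\frac{2\lambda^p}{p+2}.$$
The function
$$\Gamma(p)=\varrho\big(1-a_\alpha(p)-\tilde a_\alpha(p)\big)+1-a_e(p)$$
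is increasing, with $\Gamma(0)<0<\Gamma(2)$. Let $q_*\in(1,3)$ be defined by $\Gamma(q_*-1)=0$.

\begin{theo}\label{sharp}
\textup{(i)} $F$ is the only steady state with mass $\varrho$ and finite moment of order $q_*$.

\textup{(ii)} If $2\le q<q_*$, then for every $E>\int|v-u_0|^2F\d v$ there is a radially symmetric steady state $G\in L^1(\R^3)$ with mass $\varrho$, finite moment of order $q$, and $\int|v-u_0|^2G\d v=E$.
\end{theo}

Thus, for $q\geq2$, uniqueness holds in $L^1_q$ if and only if $q\ge q_*$. For $\alpha=e=1$ one has $q_*=1+2\varrho/(1+\varrho)$, so $3$ is the least exponent that works for all parameters.

For $\varrho=1$, $e<1$ and $\alpha$ near $1$, one finds $\Gamma(1)<0$, that is, $q_*>2$. The theorem of \cite{BCL} is worded in $L^1_2$, but its proof starts from moment identities of all orders \cite[Theorem 3.3]{BCL}. By (ii), it has to be read with such a moment assumption. The additional states $G$ are fed by a flux of energy from infinite velocities. This mechanism was described, without a bath and on physical grounds, by Ben-Naim and Machta \cite{BM}; see also \cite{LW}.

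For radial solutions we also obtain global stability. The rate does not depend on $\alpha$, $e$ or $\varrho$, and the bath need not be Maxwellian. Set
$$\mathsf d(f,g)=\int_0^\infty\Big|\int_{|v|^2>a}(f-g)(\mathrm dv)\Big|\d a .$$

\begin{theo}\label{radial}
Let $\alpha,e\in[0,1]$, and let $B\ge0$ be a radial measure with finite third moment. Let $f_t,g_t\ge0$ be radial solutions of $\partial_tf=\Q_\alpha(f,f)+\Q_e(f,B)$, with the same mass and with locally bounded third moments. Then
$$\mathsf d(f_t,g_t)\le \exp(-c_Bt)\,\mathsf d(f_0,g_0),\qquad c_B=\frac13\int|w|\,B(\mathrm dw).$$
\end{theo}

We do not address the convergence of non-radial solutions as $t\to\infty$.

\subsection{Strategy of proof and organization of the paper}
No comparison with the elastic equilibrium is used. The proof has three steps.

\begin{enumerate}
\item For radial solutions, the flow almost preserves the stochastic order of energies, and the defect is smaller than the dissipation of energy. This gives Theorem \ref{radial}. The passage from order to contraction is the principle of Crandall and Tartar \cite{CrTa}.
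\item Let $h$ have zero mass, momentum and energy. We show that collisions with a partner of \emph{any} fixed velocity decrease $\iint|v-w|^3h(\mathrm dv)h(\mathrm dw)$. This quantity is a multiple of $\|h\|_{\dot H^{-3}}^2$, a cubic analogue of the energy distance \cite{SR}. Once the partner is put at rest, the problem is invariant under rotations and dilations. It is then diagonalized by spherical harmonics and the Mellin transform, as in the study of sharp Hardy inequalities \cite{He}.
\item We apply (2) to the odd part of a steady state about its mean velocity. That velocity is not known to be $u_0$, which produces a source term. We show that the dissipation due to the bath absorbs it. Radial symmetry follows.
\end{enumerate}

Section \ref{sec:prel} contains the existence proof and the moment estimates. Sections \ref{sec:rad} and \ref{sec:diss} carry out steps (1) and (2). Section \ref{sec:uniq} contains step (3) and the proofs of Theorems \ref{main} and \ref{sharp}. Two explicit estimates are proved in the Appendix.

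\section{Preliminary results}\label{sec:prel}

\subsection{The kinetic model}\label{sec:model}
By translation and scaling we assume $u_0=0$ and $\Theta_0=1$. The measures $\mathrm d\sigma$ and $\mathrm dn$ on $\Sp$ are normalized to have mass one, and $\m_p(f)=\int|v|^pf(\mathrm dv)$. With $z=w-v$ and $v'=v+\frac\lambda2(z+|z|\sigma)$, put
\begin{equation}\label{J}
\J_\alpha[\psi](v,w)=|z|\int_{\Sp}\big(\psi(v')-\psi(v)\big)\d\sigma
=2\int_{\Sp}|z\cdot n|\big(\psi(v+\lambda(z\cdot n)n)-\psi(v)\big)\d n .
\end{equation}
As in \cite{BCL}, the collision operator is defined by
$$\langle\Q_\alpha(f,g),\psi\rangle=\iint\J_\alpha[\psi](v,w)f(\mathrm dv)g(\mathrm dw).$$
If $f$ and $g$ have finite moments of order $q\geq1$, any Borel function $\psi=O(1+|v|^{q-1})$ is an admissible test function. With $\A_\alpha[\psi](v,w)=\J_\alpha[\psi](v,w)+\J_\alpha[\psi](w,v)$, one has
\begin{equation}\label{diff}
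\langle\Q_\alpha(f,f)-\Q_\alpha(g,g),\psi\rangle=\iint\A_\alpha[\psi](v,w)\,(f-g)(\mathrm dv)\,\frac{f+g}2(\mathrm dw)
\end{equation}
and
\begin{equation}\label{low}
\J_\alpha[v]=\tfrac\lambda2|z|z,\qquad \J_\alpha[|v|^2]=\lambda|z|\,z\cdot w-\tfrac{\lambda\gamma}2|z|^3,\qquad \A_\alpha[|v|^2]=-\lambda\beta|z|^3 .
\end{equation}

We shall often use the geometry of a collision with a particle at rest.
\begin{itemize}
\item If $w=0$, then $v'$ is uniform on the sphere with diameter $[\beta v,v]$. The ratio $r=|v'|/|v|$ has density $2r/(1-\beta^2)$ on $[\beta,1]$, and the cosine of the angle between $v$ and $v'$ is $(r+\beta/r)/\gamma$.
\item If $v=0$, the cosine $c$ of the angle between $w$ and $v'$ has density $2c$ on $[0,1]$, and $|v'|=\lambda c|w|$.
\end{itemize}
In particular, for $p>0$,
$$\J_\alpha[|\cdot|^p](v,0)=-(1-a_\alpha(p))|v|^{p+1},\qquad \J_\alpha[|\cdot|^p](0,w)=\tilde a_\alpha(p)|w|^{p+1}.$$

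\subsection{Moments and existence}
In this subsection the bath is any radial measure $B\geq0$ with finite moments and $\m_1(B)>0$. Steady states for $B$ are defined by \eqref{steady} with $B$ in place of $\M_0$.

Let $p\geq1$, $\varphi(0)=0$ and $|\nabla\varphi|\le p|v|^{p-1}$. Then $|\nabla\J_\alpha[\varphi]|\le C_p(|v|+|w|)^p$ and $\J_\alpha[\varphi](0,0)=0$. Applying the mean value theorem in the smaller of the two variables gives
\begin{equation}\label{split}
\big|\J_\alpha[\varphi](v,w)-\J_\alpha[\varphi](v,0)-\J_\alpha[\varphi](0,w)\big|\le C_p\big(|v|^p|w|+|v||w|^p\big).
\end{equation}
Hence, if $F$ is a steady state for $B$ with mass $\varrho$ and $\varphi$ is admissible,
\begin{equation}\label{balance}
\Big|\int T\varphi\d F+\varrho\int\J_e[\varphi](0,w)B(\mathrm dw)\Big|\le C_p\big(\m_p(F)\m_1(F+B)+\m_1(F)\m_p(B)\big),
\end{equation}
where $T\varphi(v)=\varrho\A_\alpha[\varphi](v,0)+\m_0(B)\J_e[\varphi](v,0)$. For $B=\M_0$ we have $T|\cdot|^p=-\Gamma(p)|\cdot|^{p+1}$.

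\begin{lemme}\label{moments}
A solution of \eqref{steady} with mass $\varrho$ and a finite moment of order $q\ge q_*$ has finite moments of all orders.
\end{lemme}

\begin{proof}
Apply \eqref{balance} with $p=q$ and $\varphi=\min(|v|^q,R|v|^{q-1})$. The gain terms are monotone in $\varphi$. Therefore $T\varphi\le-\Gamma(q)|v|^{q+1}$ for $|v|\le R$, and $T\varphi\le-R\,\Gamma(q-1)|v|^q\le0$ for $|v|>R$. Since $\Gamma(q)>0$, the integral $\int_{|v|\le R}|v|^{q+1}\d F$ is bounded uniformly in $R$. Now iterate.
\end{proof}

\begin{lemme}\label{exist}
For every $\varrho>0$ there is a radial steady state for $B$ with mass $\varrho$. Its third moment is bounded in terms of $\varrho$, an upper bound on $\m_0(B)+\m_3(B)$ and a lower bound on $\m_0(B)$. Every radial steady state for $B$ is absolutely continuous.
\end{lemme}

\begin{proof}
Let $\mathsf p_N$ be the radial retraction onto the ball $\{|v|\le N\}$. For small $\delta>0$, the map
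$$F\mapsto F+\delta\,(\mathsf p_N)_\#\big(\Q_\alpha(F,F)+\Q_e(F,B)\big)$$
is a weakly continuous self-map of the set of nonnegative radial measures of mass $\varrho$ on this ball. By the Schauder--Tychonoff theorem it has a fixed point $F_N$.

The retraction and the operator $\Q_\alpha$ both decrease the energy, so $\langle\Q_e(F_N,B),|v|^2\rangle\ge0$. By \eqref{split}, this gives $\m_3(F_N)\le C(1+\m_2(F_N))$. Hence $\m_3(F_N)$ is bounded, and any weak limit point of $(F_N)$ is the required steady state.

Finally, $v'$ is uniform on a sphere with centre $(\gamma v+\lambda w)/2$. If $v$ and $w$ have independent radial laws, this centre and the radius are nonzero for almost every pair $(v,w)\ne(0,0)$. Then $|v'|^2$ is uniform on an interval. So the gain terms, which are radial, are absolutely continuous. So is $F$, because the collision frequency is at least $\m_1(B)$.
\end{proof}

\section{Contraction estimate for radial solutions}\label{sec:rad}

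In this section test functions depend only on the energy $x=|v|^2=r^2$. Fix the speed $r_*>0$ of the partner. Let $K_1\psi(x)$, $K_2\psi(x)$ and $\nu(x)$ be the averages over $|w|=r_*$ of $\J_\alpha[\psi](v,w)$, $\J_\alpha[\psi](w,v)$ and $|v-w|$, respectively.

After averaging over rotations, the components $s=v\cdot n$ and $u=w\cdot n$ in \eqref{J} are independent and uniform. With $s'=\beta s+\lambda u$ and $u'=\beta u+\lambda s$, we get
\begin{gather*}
K_1\psi(x)=\frac1{2rr_*}\int_{-r}^r\int_{-r_*}^{r_*}|u-s|\big(\psi(x-s^2+s'^2)-\psi(x)\big)\d u\d s,\\
K_2\psi(x)=\frac1{rr_*}\int_0^rU_\psi(s)\d s,\qquad U_\psi(s)=\int_{-r_*}^{r_*}|u-s|\big(\psi(r_*^2-u^2+u'^2)-\psi(r_*^2)\big)\d u .
\end{gather*}
We write $\iota(x)=x$ and $A(s)=\int_{-r_*}^{r_*}|u-s|^3\d u$. We shall use the identity
\begin{equation}\label{avg}
\partial_r\Big(\frac1r\int_0^rU\Big)=\frac1{r^2}\int_0^rsU'(s)\d s .
\end{equation}

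\subsection{The tagged particle}

\begin{lemme}\label{K1}
If $|\psi'|\le1$, then $|(K_1\psi)'+\nu\psi'|\le\nu+(K_1\iota)'$. Moreover, $(K_1\iota)'\le-r_*/3$.
\end{lemme}

\begin{proof}
Fix $a>0$ and set $c^2=a-x+s^2$, $c\ge0$. For $x<a$, the function $K_1\mathbf 1_{(a,\infty)}$ is the rate $\mathrm{Out}(x)$ of collisions with $|s'|>c$. For $x>a$, it is minus the rate $\mathrm{In}(x)$ of collisions with $|s'|<c$.

\emph{Step 1: $\mathrm{Out}$ is nondecreasing.} Integrating in $u$ gives
$$\mathrm{Out}=\frac1{2\lambda^2rr_*}\int_{s_1}^{s_2}j\d s,\qquad j=\lambda^2(r_*-s)^2-(c-s)^2 .$$
Here $(s_1,s_2)$ is the intersection of $(-r,r)$ with $\{s:\ c<\lambda r_*+\beta s\}$. The latter set is empty or an interval centred at $\beta r_*/\gamma\ge0$. At its endpoints $j=0$ and $s<r_*$.

Substituting $s=r\bar s$, we see that $\partial_r\mathrm{Out}$ has the sign of
$$\frac12\int_{s_1}^{s_2}(r\partial_rj+s\partial_sj)\d s=\int_{s_1}^{s_2}\Big[\Big(1-\frac sc\Big)(r^2-s^2)+s\,k(s)\Big]\d s,$$
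where $k=c-s-\lambda^2(r_*-s)$. Integrate the last term by parts, using $s=-\frac12(r^2-s^2)'$. At an endpoint different from $\pm r$ we have $k=\lambda\beta(r_*-s)$. The result is
$$\frac12\int_{s_1}^{s_2}(r^2-s^2)\Big(1-\frac sc+\lambda^2\Big)\d s+\frac{\lambda\beta}2\Big[(r^2-s_1^2)(r_*-s_1)-(r^2-s_2^2)(r_*-s_2)\Big].$$
This is nonnegative, because $|s|<c$, and either $s_2=r$ or $|s_1|\le s_2<r_*$.

\emph{Step 2: $\mathrm{In}$ is nonincreasing.} Use $c$ and $s'$ as variables, so that $s=\sqrt{c^2+x-a}$:
$$\mathrm{In}=\frac1{\lambda^2rr_*}\int_0^{\sqrt a}D(s,c)\,c\d c,\qquad D(s,c)=\int_I\Big(1-\frac{s'}s\Big)\d s',$$
where $I=[-c,c]\cap[\beta s-\lambda r_*,\beta s+\lambda r_*]$. It suffices to show that $\partial_sD\le0$ for $s>c$. If the two intervals are nested or disjoint, then $\partial_sD=0$. Otherwise $I=[\beta s-\lambda r_*,c]$, and
$$2s^2\partial_sD=c^2-\lambda^2r_*^2-(1-\lambda^2)s^2 .$$
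If $r_*\ge s$, this is nonpositive because $c<s$. If $r_*<s$, it is nonpositive because $c^2\le(\beta s+\lambda r_*)^2\le\beta s^2+\lambda r_*^2$.

\emph{Step 3.} Since $\mathrm{Out}(a-)+\mathrm{In}(a+)=\nu(a)$, the function $K_1\mathbf 1_{(a,\infty)}+\nu(a)\mathbf 1_{(a,\infty)}$ is nondecreasing. Integrating in $a$, we get $(K_1\varphi)'+\nu\varphi'\ge0$ for every nondecreasing Lipschitz function $\varphi$. The choice $\varphi=\iota\pm\psi$ gives the first claim.

Next, $K_1\iota=(rr_*)^{-1}\int_0^r(\lambda^2A-\frac{2\lambda}3sA')\d s$. As $A''$ increases on $[0,\infty)$, we have $sA''\ge A'\ge6r_*^2s$. So the derivative of the integrand is at most $-\lambda(\frac43-\lambda)A'\le-2r_*^2s$. The second claim follows from \eqref{avg}.
\end{proof}

\subsection{The collision partner}
The operator $K_2$ does not preserve monotonicity when $\alpha<1$. The next lemma shows that the loss of energy compensates for this.

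\begin{lemme}\label{K2}
If $|\psi'|\le1$, then $|(K_2\psi)'|\le-(K_1\iota)'$.
\end{lemme}

\begin{proof}
By approximation we may assume $\psi\in C^1$. We have $K_1\iota+K_2\iota=-2\lambda\beta(rr_*)^{-1}\int_0^rA$. In view of \eqref{avg}, it is enough to prove that
\begin{equation}\label{U}
|U_\psi'(s)|\le U_\iota'(s)+2\lambda\beta A'(s),\qquad s>0.
\end{equation}
Put $\bar s=s/\gamma$, $\eta=u-\beta\bar s$, $\eta_\pm=r_*\pm\beta\bar s$ and $\vartheta=2-\gamma^2$. Note that $\vartheta\ge-\beta/2$. The final energy of the partner,
$$y=r_*^2-u^2+u'^2=r_*^2+\lambda\gamma(\bar s^2-\eta^2),$$
is an even function of $\eta$. Differentiate $U_\psi$, write $\psi(y)-\psi(r_*^2)$ as the integral of its $u$-derivative from $u=s$, and apply Fubini's theorem. This gives $U_\psi'=2\lambda\int\psi'(y)W(\eta)\d\eta$, with
$$W(\eta)=\begin{cases}\gamma r_*\eta-\sgn(\eta-\bar s)\,(\eta^2+\bar s^2-\vartheta\eta\bar s),&-\eta_+<\eta<\eta_-,\\
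2\gamma r_*\eta,&\eta_-<\eta<\bar s\quad(\text{only if }s>r_*),\end{cases}$$
and $W=0$ elsewhere. Let $\mathcal N$ be the integral over $(0,\infty)$ of the negative part of $\widetilde W(\eta)=W(\eta)+W(-\eta)$. Then \eqref{U} follows from $\mathcal N\le\beta A'(s)/2$, which we now check.

If $s\le r_*$, then $A'\ge6r_*^2s$. The function $\widetilde W$ equals $2(\eta^2+\bar s^2)$ on $(0,\bar s)$ and $2\vartheta\eta\bar s$ on $(\bar s,\eta_-)$. On $(\eta_-,\eta_+)$ it is at least
$$-\eta\big(\gamma r_*-\eta_-+\tfrac\beta2\bar s\big)=-\beta\eta\big(\eta_++\tfrac12\bar s\big)\ge-\eta r_* .$$
Hence $\mathcal N\le\frac12\beta\bar sr_*^2+2\beta\bar sr_*^2\le\beta A'/2$.

If $s>r_*$, then $A'\ge6r_*s^2$, and $\widetilde W\ge0$ outside $(|\eta_-|,\eta_+)$. On that interval, since $r_*<\gamma\bar s$,
$$\widetilde W\ge W(-\eta)\ge\eta^2+\bar s^2-(\gamma^2-\vartheta)\eta\bar s\ge2\vartheta\eta\bar s\ge-\beta\eta\bar s .$$
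Hence $\mathcal N\le2\beta^2r_*\bar s^2\le\beta A'/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Let $H_t(a)=\int_{|v|^2>a}(f_t-g_t)(\mathrm dv)$. For fixed $t$, choose $\psi$ with $\psi'=\sgn H_t$. By \eqref{diff}, for almost every $t$,
$$\frac{\mathrm d}{\mathrm dt}\int_0^\infty|H_t|\d a=\int\mathcal T\psi\d(f_t-g_t)=\int_0^\infty H_t\,(\mathcal T\psi)'\d a .$$
Here $\mathcal T$ is the integral of $K_1+K_2$ (with coefficient $\alpha$) against $(f_t+g_t)/2$, plus the integral of $K_1$ (with coefficient $e$) against $B$. Lemmas \ref{K1} and \ref{K2} extend to $r_*=0$ by continuity. They give
$$|(\mathcal T\psi)'+\bar\nu\psi'|\le\bar\nu-c_B,$$
where $\bar\nu$ is the total collision frequency. The bound on third moments ensures that $\bar\nu H_t$ is integrable. The derivative is therefore at most $-c_B\int|H_t|$.
\end{proof}

\section{Dissipation of the cubic energy distance}\label{sec:diss}

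Let $h$ be a signed measure with finite third moment such that
\begin{equation}\label{orth}
\int(1,v,|v|^2)\,h(\mathrm dv)=0 .
\end{equation}
We associate to it the functions
\begin{equation}\label{psi}
\psi(v)=\int|v-u|^3h(\mathrm du),\qquad H_n(s)=\int|v\cdot n-s|\,h(\mathrm dv)\quad(n\in\Sp,\ s\in\R).
\end{equation}
By Taylor's formula, $|\nabla\psi|\le C\m_2(|h|)$. Also $H_n(s)=2\int(v\cdot n-s)_+h(\mathrm dv)$ and $H_n(-s)=H_{-n}(s)$, so $|H_n(s)|\le C/(1+s^2)$. Set
$$\kappa=0.8-0.72\,\beta\ \ge\ 0.8\,\lambda .$$

\begin{propo}\label{diss}
For every $\alpha\in[0,1]$ and every $w\in\R^3$,
\begin{align}
\int\A_\alpha[\psi](v,w)\,h(\mathrm dv)&\le0,\label{dissA}\\
\int\J_\alpha[\psi](v,w)\,h(\mathrm dv)&\le\frac\lambda{12}|\nabla\psi(w)|^2-12\kappa\int_{\Sp}\int_\R|s-w\cdot n|\,H_n(s)^2\d s\d n .\label{dissJ}
\end{align}
\end{propo}

The proof reduces to inequalities between explicit functions. Let $P_\ell$ be the Legendre polynomials. For $t=i\tau$ with $\tau\in\R$, put
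\begin{gather*}
g_\ell(t)=\frac2{1-\beta^2}\int_\beta^1r^{2+t}P_\ell\Big(\frac{r+\beta/r}\gamma\Big)\d r,\qquad I_\ell(t)=\int_0^1c^{2+t}P_\ell(c)\d c,\\
\mu_\ell(t)=\prod_{a\in\{\ell-2,\ell,\ell+2\}}(a-t)(a+1+t),\qquad R_\ell=\frac{|I_\ell\,\mu_\ell|^2}{(1+\tau^2)(4+\tau^2)} .
\end{gather*}

\begin{lemme}\label{symbol}
For all $\ell\ge0$, $\tau\in\R$ and $\beta\in[0,\frac12]$,
$$\Re\big[(1-g_\ell)\mu_\ell\big]\ge\kappa R_\ell,\qquad \Re\big[(1-g_\ell-2\lambda^{1+t}I_\ell)\mu_\ell\big]\ge0 .$$
\end{lemme}

This lemma is proved in the Appendix.

\begin{proof}[Proof of Proposition \ref{diss}]
By translation invariance we take $w=0$. We may also assume $h\in C_c^\infty$. Indeed, truncate and mollify $h$, then restore \eqref{orth} by adding small multiples of five fixed functions. The corresponding functions $\psi$ are uniformly Lipschitz and converge in $C^1_{\rm loc}$, and Fatou's lemma applies to the last term of \eqref{dissJ}.

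\emph{Step 1: logarithmic variables.} Write $v=\exp(\xi)\sigma$ with $\sigma\in\Sp$, and set
$$\chi(\xi,\sigma)=\frac{\psi(v)-\psi(0)}{|v|},\qquad \eta(\xi,\sigma)=|v|^5h(v).$$
Expanding $\psi$ at the origin and at infinity, we see that $\chi$ converges exponentially fast, with all its derivatives, as $\xi\to\mp\infty$. The limits are
$$\chi^-=\nabla\psi(0)\cdot\sigma,\qquad \chi^+=\frac32\int(\sigma\cdot u)^2h(u)\d u .$$
Thus $\chi^-$ is a spherical harmonic of degree $1$ and, by \eqref{orth}, $\chi^+$ is one of degree $2$.

Expand in real spherical harmonics $Y$, of degree $\ell$, orthonormal for the surface measure. We have $-\Delta^3\psi=96\pi h$ and $-\Delta^3(|v|^{1+t}Y)=\mu_\ell(-t)|v|^{t-5}Y$. Hence
$$96\pi\,\eta_Y=\mu_\ell(-\partial_\xi)\chi_Y .$$
By the geometry of Section \ref{sec:model}, both $\J_\alpha[\psi](v,0)$ and $\A_\alpha[\psi](v,0)$ have the form $-|v|^2\Phi\chi$. The operator $\Phi$ acts on $\chi_Y$ as a convolution in $\xi$, with symbol
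$$\phi_\ell=1-g_\ell\quad\text{for }\J_\alpha,\qquad\qquad\phi_\ell=1-g_\ell-2\lambda^{1+t}I_\ell\quad\text{for }\A_\alpha .$$
The left-hand sides of \eqref{dissA} and \eqref{dissJ} are therefore equal to $-\sum_Y\int\eta_Y\,\Phi\chi_Y\d\xi$.

\emph{Step 2: Parseval's formula.} The function $\eta_Y$ is in the Schwartz class, and
$$\widehat{\chi_Y}=\mathrm{p.v.}\,\frac{\widehat{\chi_Y'}}{i\tau}+\pi(\chi_Y^++\chi_Y^-)\delta_0,\qquad 96\pi\,\widehat{\eta_Y}=\frac{\mu_\ell(-t)}t\,\widehat{\chi_Y'} .$$
Since $\mu_\ell(-t)=\overline{\mu_\ell(t)}$, it follows that
\begin{equation}\label{pars}
\int\eta_Y\,\Phi\chi_Y\d\xi=96\pi\int\frac{\Re(\phi_\ell\mu_\ell)}{|\mu_\ell|^2}\,|\widehat{\eta_Y}|^2\frac{\mathrm d\tau}{2\pi}-\frac{\mu_\ell'(0)\phi_\ell(0)}{192\pi}\big((\chi_Y^+)^2-(\chi_Y^-)^2\big).
\end{equation}
The last term occurs only for $\ell=1,2$, where $\mu_1'(0)=-24$ and $\mu_2'(0)=-120$.

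For $\ell=2$ its contribution is nonnegative. Indeed $\phi_2(0)>0$ in both cases, because
$$g_2(0)\le a_\alpha(1)\le\tfrac23+\tfrac29\beta,\qquad 2\lambda I_2(0)=\tfrac4{15}\lambda .$$
For $\ell=1$ we have $\sum_Y(\chi_Y^-)^2=\frac{4\pi}3|\nabla\psi(0)|^2$, so the contribution is $-\frac16\phi_1(0)|\nabla\psi(0)|^2$. By \eqref{low}, $\phi_1(0)=0$ for $\A_\alpha$ and $\phi_1(0)=\lambda/2$ for $\J_\alpha$. Together with Lemma \ref{symbol}, this proves \eqref{dissA}.

\emph{Step 3: the dissipation term.} We have
$$\int_0^\infty s^{-t}H_n(s)\d s=\frac2{(1-t)(2-t)}\int(v\cdot n)_+^{2-t}h(v)\d v .$$
By the Funk--Hecke formula, the $Y$-component of this function of $n$ is
$$\frac{4\pi I_\ell(-t)}{(1-t)(2-t)}\,\widehat{\eta_Y}(\tau).$$
Plancherel's theorem and the identity $H_n(-s)=H_{-n}(s)$ give
$$12\int_{\Sp}\int_\R|s|H_n(s)^2\d s\d n=96\pi\sum_Y\int\frac{R_\ell}{|\mu_\ell|^2}|\widehat{\eta_Y}|^2\frac{\mathrm d\tau}{2\pi}.$$
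Now \eqref{dissJ} follows from \eqref{pars} and Lemma \ref{symbol}.
\end{proof}

\section{Uniqueness of the steady state}\label{sec:uniq}

\subsection{Averaging over the bath}
In this subsection and the next two, $\lambda,\beta,\gamma,\kappa$ refer to the coefficient $e$. Let $\N$ be the standard normal density on $\R$, and let
$$\omega(s)=\int_\R|s-s'|\N(s')\d s'\ \ge\ \omega(0)=\sqrt{2/\pi}\ \ge\ 2\N(s).$$
For $h$ as in Section \ref{sec:diss}, put
$$\E_n=\int_\R\omega H_n^2\d s,\qquad\E=\int_{\Sp}\E_n\d n<\infty .$$
If $\E=0$, all one-dimensional marginals of $h$ vanish, so $h=0$. Integrating \eqref{dissJ} against $\M_0$ gives
\begin{equation}\label{bath}
\langle\Q_e(h,\M_0),\psi\rangle\le\frac\lambda{12}\int|\nabla\psi|^2\M_0-12\kappa\,\E .
\end{equation}

Let $X=\int\nabla\psi\,\M_0$ and $\tilde\psi=\psi-X\cdot v$. Let $p_n$ be the primitive of $H_n$ such that $\int p_n\N=0$. The identity $|v|^3=4\int|v\cdot n|^3\d n$ yields
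\begin{equation}\label{plane}
\nabla\tilde\psi(v)=24\int_{\Sp}p_n(v\cdot n)\,n\d n .
\end{equation}
We need the following one-dimensional estimate, which is proved in the Appendix.

\begin{lemme}\label{gauss}
Let $p$ be an even Lipschitz function with $\int p\,\N=0$ and $\int\omega p'^2\le1$. Then
$$\int p^2\N\le\frac{\log2}4,\qquad\int_{y_-}^{y_+}p^2\le0.15+0.09\,(y_-^2+y_+^2)\quad\text{for all }y_-<y_+ .$$
\end{lemme}

\subsection{Steady states are even}

\begin{propo}\label{even}
A solution of \eqref{steady} with finite third moment is even.
\end{propo}

\begin{proof}
Divide the steady state by its mass $\varrho$, and translate it so that its mean is zero. The resulting probability measure $f$ solves
\begin{equation}\label{shift}
\varrho\,\Q_\alpha(f,f)+\Q_e(f,\M_0(\cdot-b))=0
\end{equation}
for some $b\in\R^3$. Let $h$ be the odd part of $f$, which satisfies \eqref{orth}. We must show that $b=0$ and $h=0$. Note that $\psi$ and $H_n$ are odd, and $p_n$ is even.

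Let $\mathbb E_\theta$ denote expectation when $v$ and $w$ are independent with laws $f$ and $\M_0(\cdot-\theta b)$. Put
$$\mathbb E=\int_0^1\mathbb E_\theta\d\theta,\qquad z=w-v,\qquad \hat z=z/|z|,\qquad Z=\mathbb E|z|\ge\sqrt{8/\pi}>1.59 .$$

\emph{Step 1: the basic inequality.} For an odd Lipschitz function $\varphi\in C^1$,
$$\langle\Q_e(f,\M_0(\cdot-b)),\varphi\rangle=\langle\Q_e(h,\M_0),\varphi\rangle+\Sigma(\varphi),\qquad\Sigma(\varphi)=\mathbb E\big[b\cdot\nabla_w\J_e[\varphi]\big].$$
By \eqref{low}, $\langle\Q_e(h,\M_0),v\rangle=\frac\lambda6X$ and $\Sigma(v)=\frac\lambda6\mathbf B$, where
$$\mathbf B=3\,\mathbb E\big[|z|\big(b+(b\cdot\hat z)\hat z\big)\big].$$
Testing \eqref{shift} with $v$ therefore gives $X=-\mathbf B$.

Next, test \eqref{shift} with $\psi$. Formula \eqref{diff}, applied to $f$ and its reflection, and \eqref{dissA} show that $\langle\Q_\alpha(f,f),\psi\rangle\le0$. Moreover,
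$$\int|\nabla\psi|^2\M_0=|\mathbf B|^2+\int|\nabla\tilde\psi|^2\M_0,\qquad\Sigma(\psi)=\Sigma(\tilde\psi)-\frac\lambda6|\mathbf B|^2 .$$
With \eqref{bath}, we obtain
\begin{equation}\label{basic}
12\kappa\,\E\le\frac\lambda{12}\int|\nabla\tilde\psi|^2\M_0+\Sigma(\tilde\psi)-\frac\lambda{12}|\mathbf B|^2 .
\end{equation}

\emph{Step 2: the variance.} Expand $p_n$ in orthonormal Hermite polynomials, with coefficients $c_k(n)$. Only even $k\ge2$ occur. By \eqref{plane},
$$\int|\nabla\tilde\psi|^2\M_0=576\sum_k\iint c_k(n)c_k(n')(n\cdot n')^{k+1}\d n\d n' .$$
The nonzero eigenvalues of the kernel $(n\cdot n')^{k+1}$ are among the numbers $\int_0^1c^{k+1}P_\ell(c)\d c$, $\ell$ odd. By the recurrence \eqref{rec} below, they are at most $1/(k+3)\le1/5$. Lemma \ref{gauss} gives
\begin{equation}\label{var}
\frac\lambda{12}\int|\nabla\tilde\psi|^2\M_0\le12\,\frac{\log2}5\,\lambda\,\E .
\end{equation}

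\emph{Step 3: the source term.} The variable $v'\cdot n$ is uniform on $[y_-,y_+]$, where
$$y_\pm=v\cdot n+\tfrac\lambda2(z\cdot n\pm|z|).$$
So for $\varphi(v)=\Pi(v\cdot n)$ we have $\J_e[\varphi]=\lambda^{-1}\int_{y_-}^{y_+}\Pi-|z|\,\Pi(v\cdot n)$. Differentiating in $w$ and using \eqref{plane},
$$\Sigma(\tilde\psi)=12\int_{\Sp}\mathbb E\Big[b\cdot(n+\hat z)\int_{v\cdot n}^{y_+}p_n+b\cdot(n-\hat z)\int_{y_-}^{v\cdot n}p_n\Big]\d n .$$
The two intervals have lengths $\frac\lambda2|z|(1\pm n\cdot\hat z)$. The Cauchy--Schwarz inequality and Lemma \ref{gauss} give
$$\Sigma(\tilde\psi)^2\le144\,\lambda\,\E\int_{\Sp}\mathsf a(n)\Big(0.15+0.09\,\mathbb E[y_-^2+y_+^2]\Big)\d n,$$
where
$$\mathsf a(n)=\mathbb E\Big[|z|\big((b\cdot n)^2+(b\cdot\hat z)^2|n|^2+2(n\cdot\hat z)(b\cdot n)(b\cdot\hat z)\big)\Big]$$
is a nonnegative quadratic form in $n$.

Define $\zeta\ge0$ by $\mathbb E[|z|(b\cdot\hat z)^2]=\zeta Z|b|^2$. Then $|\mathbf B|\ge3Z|b|(1+\zeta)$. Since $16(1+5\zeta)\le25(1+\zeta)^2$,
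$$\int\mathsf a\d n=\frac{Z|b|^2}3(1+5\zeta)\le\frac{25}{432}\frac{|\mathbf B|^2}Z .$$
With $V=\m_2(f)$, and because $f$ has zero mean,
$$2\,\mathbb E[y_-^2+y_+^2]=\gamma^2\,\mathbb E(v\cdot n)^2+\lambda^2\Big(4+V+\frac{|b|^2+(b\cdot n)^2}3\Big).$$
Any nonnegative quadratic form $\mathsf a$ satisfies $\int\mathsf a(n)(u\cdot n)^2\d n\le\frac35|u|^2\int\mathsf a\d n$. Also $\frac35\gamma^2+\lambda^2\le\frac85$ for $\lambda\in[\frac12,1]$. Hence
$$\Sigma(\tilde\psi)^2\le\frac{25}3\lambda|\mathbf B|^2\,\frac\Xi Z\,\E,\qquad\Xi=0.15+0.18\lambda^2+0.072\Big(V+\frac{|b|^2}3\Big).$$
By Young's inequality,
\begin{equation}\label{source}
\Sigma(\tilde\psi)\le\frac\lambda{12}|\mathbf B|^2+25\,\frac\Xi Z\,\E .
\end{equation}

\emph{Step 4: the energy balance.} Test \eqref{shift} with $|v-b|^2$, and use \eqref{low}. Gaussian integration by parts gives $\mathbb E_1[|z|\,z\cdot(w-b)]=4\mathbb E_1|z|$, so that $\gamma\,\mathbb E_1|z|^3\le8\,\mathbb E_1|z|$. By the Cauchy--Schwarz inequality,
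$$3+V+|b|^2=\mathbb E_1|z|^2\le\sqrt{8/\gamma}\;\mathbb E_1|z|\le\sqrt{8/\gamma}\,\big(Z+\tfrac12|b|\big).$$
Maximizing over $|b|$, we get $V+|b|^2/3\le\sqrt{8/\gamma}\,Z-3+3/(4\gamma)$. Therefore
$$\frac\Xi Z\le0.072\sqrt{8/\gamma}+\frac{0.18\lambda^2+0.054/\gamma-0.066}{1.59}=:\Xi_0(\lambda),$$
since the numerator is positive on $[\frac12,1]$.

\emph{Step 5: conclusion.} From \eqref{basic}, \eqref{var} and \eqref{source},
$$\kappa\,\E\le\Big(\frac{\log2}5\lambda+\frac{25}{12}\,\Xi_0(\lambda)\Big)\E .$$
The bracket is convex in $\lambda$. It is less than $0.436$ at $\lambda=\frac12$ and less than $0.784$ at $\lambda=1$. On the other hand, $\kappa$ is affine, with values $0.44$ and $0.8$ at these points. Hence $\E=0$ and $h=0$. Then $\mathbf B=-X=0$, which forces $b=0$.
\end{proof}

\subsection{Radial symmetry and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be a steady state with finite third moment. Let $G$ be its image under an orthogonal map; this is also a steady state. By Proposition \ref{even}, $h=F-G$ is even, so it satisfies \eqref{orth} and $X=0$. Test the difference of the two equations with $\psi$. By \eqref{diff}, \eqref{dissA} and \eqref{bath},
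$$12\kappa\,\E\le\frac\lambda{12}\int|\nabla\psi|^2\M_0 .$$
By \eqref{plane}, $|\nabla\psi(w)|^2\le192\int p_n(w\cdot n)^2\d n$. The Gaussian Poincar\'e inequality gives $\int p_n^2\N\le\int H_n^2\N\le\E_n/2$. Thus $12\kappa\E\le8\lambda\E$. As $\kappa\ge0.8\lambda$, we conclude that $h=0$.

So every steady state with finite third moment is radial. By Theorem \ref{radial}, two such states with the same mass coincide. Existence, absolute continuity and finiteness of moments follow from Lemmas \ref{exist} and \ref{moments}.
\end{proof}

\subsection{Sharpness of the moment assumption}

\begin{proof}[Proof of Theorem \ref{sharp}]
Part (i) follows from Lemma \ref{moments} and Theorem \ref{main}.

For (ii), fix $p\in(q-1,q_*-1)$, so that $1<p<2$ and $\Gamma(p)<0$. Choose $\varepsilon_0>0$ with $\Gamma(p)+\varepsilon_0<0$. Let $\mathsf S_R$ be the uniform probability measure on the sphere $|w|=R$, and consider the bath
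$$B=\M_0+\varepsilon\mathsf S_R,\qquad 0\le\varepsilon\le\varepsilon_0,\quad R\ge1 .$$
By Lemma \ref{exist} and Theorem \ref{radial}, it has a unique radial steady state $F_{\varepsilon,R}$ with mass $\varrho$ and finite third moment. For fixed $R$, these third moments are bounded. By compactness and uniqueness, $\m_2(F_{\varepsilon,R})$ is continuous in $\varepsilon$.

Suppose that $\m_2(F_{\varepsilon,R})\le E$. Then \eqref{balance} with $\varphi=|v|^p$ gives
$$|\Gamma(p)+\varepsilon_0|\,\m_{p+1}(F_{\varepsilon,R})+\varepsilon\varrho\,\tilde a_e(p)R^{p+1}\le C(1+\varepsilon R^p),$$
with $C$ independent of $\varepsilon$ and $R$. For large $R$ it follows that
\begin{equation}\label{heavy}
\m_{p+1}(F_{\varepsilon,R})+\varepsilon R^{p+1}\le C' .
\end{equation}
This is impossible for $\varepsilon=\varepsilon_0$ and $R$ large, so $\m_2(F_{\varepsilon_0,R})>E$. Since $\m_2(F_{0,R})<E$, there is $\varepsilon_R$ with $\m_2(F_{\varepsilon_R,R})=E$.

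Now let $R\to\infty$. By \eqref{heavy}, $\varepsilon_RR\to0$, and the moments of order $p+1>q\geq2$ are bounded. Any weak limit point $G$ of $F_{\varepsilon_R,R}$ therefore solves \eqref{steady}, with mass $\varrho$, $\m_2(G)=E$ and $\m_q(G)<\infty$. It is radial, hence absolutely continuous by Lemma \ref{exist}.
\end{proof}

\section*{Appendix: Two explicit estimates}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{A.1. Proof of Lemma \ref{symbol}}
By conjugation and continuity we may assume $\tau>0$ and $\beta>0$. Write $x=\tau^2$. We use the classical recurrence
\begin{equation}\label{rec}
\int_0^1c^kP_{\ell+2}(c)\d c=\frac{k-\ell}{k+\ell+3}\int_0^1c^kP_\ell(c)\d c,
\end{equation}
together with $I_0=1/(3+t)$ and $I_1=1/(4+t)$.

\medskip\noindent\emph{The modes $\ell\le2$.} Here $I_\ell\mu_\ell=-tX_\ell$, where
$$\begin{array}{lll}
X_0=(1+x)(4+x),&\qquad&R_0=x(1+x)(4+x),\\
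X_1=(1+x)(6+x+t),&&R_1=x(1+x)(9+x),\\
X_2=(4+x)(4+x+3t),&&R_2=x(4+x)(16+x).
\end{array}$$
For $y\ge0$ we have $-\sin y\le y/4$, and $\log(1/\lambda)<0.72$. Hence
$$\Re(\lambda^tI_\ell\mu_\ell)=\tau\Im(\lambda^tX_\ell)\le\tau\Im X_\ell+0.18\,x\Re X_\ell\le R_\ell/4 .$$
Since $\kappa\ge\lambda/2$, the second inequality of the lemma follows from the first.

With $E_j=(1-\beta^{j+t})/(j+t)$, one has
$$g_0=\frac{2E_3}{\lambda\gamma},\qquad g_1=\frac{2(E_4+\beta E_2)}{\lambda\gamma^2},\qquad g_2=\frac{3E_5+(6\beta-\gamma^2)E_3+3\beta^2E_1}{\lambda\gamma^3}.$$
Put
$$\mathsf c=\beta^3\cos(\tau\log\beta),\qquad \mathsf s=-\frac{2\beta^3\sin(\tau\log\beta)}{(1-\beta^2)\tau}.$$
Then $|\mathsf c|\le\beta^3$, and $|\mathsf s|\le\beta^2$ because $2\beta\log(1/\beta)\le1-\beta^2$. Multiplying out, we find for $D_\ell=\Re[(1-g_\ell)\mu_\ell]$:
\begin{align*}
\frac{D_0}{R_0}&=1-\mathsf s\ \ge\ 1-\beta^2,\\
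\frac{D_1}{x(1+x)}&=10+x-\frac{2(1+\mathsf c)}{\gamma^2}-\mathsf s\Big(\frac{12+6\beta}\gamma+x\Big)\ \ge\ 8-12\beta^2+(1-\beta^2)x,\\
\frac{D_2}x&=94+23x+x^2-\frac{24\big(1+4\beta+(4+\beta)\mathsf c\big)}{\gamma^3}-\frac{6(1+\mathsf c)}{\gamma^2}x\\
&\qquad-\mathsf s\Big(\frac{16(10+5\beta+\beta^2)+(26+46\beta+8\beta^2)x}{\gamma^2}+x^2\Big)\\
&\ge70-72\beta+(17-26\beta^2)x+(1-\beta^2)x^2 .
\end{align*}
In the last line we used $1+4\beta+4\beta^3+\beta^4\le\gamma^4$ and $\beta(10+5\beta+\beta^2)\le3\gamma^2$. For $\beta\le\frac12$, these lower bounds dominate $\kappa$, $\kappa(9+x)$ and $\kappa(64+20x+x^2)$, coefficient by coefficient.

\medskip\noindent\emph{A bound on $g_\ell$ for $\ell\ge3$.} Write $\beta=\exp(-2L)$, $k=3+t$ and $V=\ell(\ell+1)/\cosh^2L$. The substitution $r=\exp(\xi-L)$ gives $g_\ell=2y(L)/(1-\beta^2)$, where
$$y(L)=\exp(-kL)\int_{-L}^L\exp(k\xi)\,u(\xi,L)\d\xi,\qquad u=P_\ell\Big(\frac{\cosh\xi}{\cosh L}\Big).$$
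Legendre's equation reads $u_{LL}-u_{\xi\xi}=-Vu$, and $u=1$ for $\xi=\pm L$. Two integrations by parts give
$$y''+2ky'+Vy=0,\qquad y(0)=0,\quad y'(0)=2 .$$
For a positive function $\Theta(L)$, set
$$\mathcal H=|y'+2ky|^2+\Theta|y'|^2+(1+\Theta)V|y|^2 .$$
Since $\Re k=3$,
$$\mathcal H'=(\Theta'-12\Theta)|y'|^2+V\big(\Theta'-2(1+\Theta)\tanh L-12\big)|y|^2 .$$

Let $\exp(2L_1)=7/5$. Choose $\Theta=\frac{37}{35}\exp(12(L-L_1))$ for $L\le L_1$, and $\Theta=6\sinh2L-1$ for $L\ge L_1$. This function is $C^1$. For $L\le L_1$, the first coefficient in $\mathcal H'$ vanishes, and the second bracket increases to $0$. For $L\ge L_1$, the second bracket vanishes, and the first coefficient is nonpositive. Hence $\mathcal H\le4(1+\Theta(0))\le32/7$.

On the other hand,
$$\mathcal H\ge\Big(\frac{4|k|^2\Theta}{1+\Theta}+(1+\Theta)V\Big)|y|^2 .$$
For $\beta\le\frac12$ we have $L>L_1$. Using $\ell(\ell+1)\ge12$, we obtain
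\begin{equation}\label{gbar}
|g_\ell|^2\le\bar g^2:=\frac{32/7}{(1-\beta^2)N},\qquad N=(9+x)\Big(1-\beta^2-\frac\beta3\Big)+36\lambda^2 .
\end{equation}
The function $\bar g$ is convex in $\beta\in[0,\frac12]$. Indeed $N'<0$, $N''\le72$, and
$$3N'^2\ge144\big(108\lambda^2+(9+x)\lambda(1+6\beta)\big)\ge144N\geq2NN'' .$$
So $N^{-1/2}$ is increasing and convex, as is $(1-\beta^2)^{-1/2}$.

\medskip\noindent\emph{The modes $\ell\ge3$.} Since $\mu_\ell=\prod_a(a(a+1)+x-t)$, the angle $\theta_\ell=|\arg\mu_\ell|$ is less than $\pi/2$ and decreases with $\ell$. We have $\Im\mu_3=-3\tau(x^2+29x+148)$ and
$$|\mu_3|^2=x^6+91x^5+3003x^4+44473x^3+296296x^2+773136x+518400 .$$
This polynomial dominates $(x^2+31x+\frac{25}4)(x^2+29x+148)^2$, coefficient by coefficient. Therefore, with $U=x+24$,
\begin{equation}\label{theta}
\sin^2\theta_\ell\le\frac{9x}{x^2+31x+25/4}\le\min\Big(\frac14,\frac9U\Big).
\end{equation}

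Let $r_\ell=R_\ell/|\mu_\ell|$. By \eqref{rec}, $|I_\ell|\le1/6$ and
$$\frac{r_{\ell+2}^2}{r_\ell^2}=\frac{(x+(\ell-2)^2)(x+(\ell+4)^2)}{(x+(\ell-1)^2)(x+(\ell+5)^2)}\le1,$$
while
$$r_3^2=\frac{(x+1)(x+9)(x+25)}{(x+4)(x+16)(x+36)},\qquad r_4^2=\frac{x^2(x+4)(x+16)(x+36)}{(x+1)^2(x+9)(x+25)(x+49)} .$$
Both are at most $\bar r^2:=(x+5)/(x+24)=1-19/U$. After clearing denominators, the difference is $(x-15)^2(2x+25)+83x+495$ for $r_3$, and it has positive coefficients for $r_4$.

It remains to prove that
$$\bar g+\kappa\bar r\le\cos\theta_\ell\qquad\text{and}\qquad\bar g+\lambda/3\le\cos\theta_\ell .$$
By convexity, it suffices to consider $\beta=\frac12$ and $\beta=0$.

For $\beta=\frac12$, \eqref{gbar} gives $\bar g^2\le0.55\cdot19/U$. By the Cauchy--Schwarz inequality, $(\bar g+0.44\,\bar r)^2\le0.55+0.44^2<\frac34$. Also $\bar g+\frac16<0.83<\sqrt3/2$.

For $\beta=0$, we have $\bar g^2=\frac{32}7(U+21)^{-1}$, so $\bar g+\frac13<0.66$. Moreover,
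$$(\bar g+0.8\,\bar r)^2+\frac9U\le4\bar g^2+\frac{64}{75}\bar r^2+\frac9U\le\frac{64}{75}+\frac{18.3}{U+21}-\frac{7.2}U\le\frac{64}{75}+\frac{(\sqrt{18.3}-\sqrt{7.2})^2}{21}<1 .$$
In both cases we conclude by \eqref{theta}. \qed

\subsection*{A.2. Proof of Lemma \ref{gauss}}
For $s\ge0$ let $G(s)=\int_{-s}^s\N$ and $\bar G=1-G$, and write $\omega_0=\omega(0)$. Then $\omega=sG+2\N\geq\max(\omega_0,s)$, $\omega'=G$ and $G\le\omega_0s$. For $y\ge0$ we have $p(y)=\int_0^\infty(\mathbf 1_{s<y}-\bar G)\,p'\d s$. By the Cauchy--Schwarz inequality,
$$p(y)^2\le\mathsf K(y):=\int_0^y\frac{G^2}{2\omega}\d s+\int_y^\infty\frac{\bar G^2}{2\omega}\d s .$$
Since $\int\omega\N=\sqrt2\,\omega_0$, Jensen's inequality gives
$$\int_\R p^2\N\le\int_0^\infty\frac{G\bar G}{2\omega}\d s=\frac12\int_\R\log\Big(\frac\omega{\omega_0}\Big)\N\le\frac{\log2}4 .$$

For the second claim, it is enough to show that
$$\mathsf I(y):=\int_0^y\mathsf K-0.09y^2\le0.075\qquad\text{for all }y\ge0 .$$
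Computing the first two moments of the minimum of two independent half-normal variables, we get
$$\int_0^\infty\bar G^2\d s=(2-\sqrt2)\,\omega_0,\qquad\int_0^\infty s\,\bar G^2\d s=\frac12-\frac1\pi .$$

Suppose first that $y\le1$. Replacing $\omega$ by $\omega_0$ in $\mathsf K$ gives $\mathsf K(y)\le0.293-0.626y+y^2/2$. Hence
$$\mathsf I(y)\le0.293y-0.403y^2+y^3/6<0.07 .$$

Now let $y\geq s_0:=\sqrt{5/8}$. We use the bound
$$\frac{G^2}{2\omega}\le k(s):=\min\Big(\frac25s^2,\frac14,\frac1{2s}\Big).$$
Only the middle term needs comment. The function $\omega-2G^2$ has derivative $G(1-8\N)$, so it is smallest where $\N=1/8$. There $s>1.52$ and $G<0.88$, and it equals $\frac14-G(2G-s)>0$.

The second term of $\mathsf K$ has total integral at most $(\frac12-\frac1\pi)/(2\omega_0)<0.114$. Therefore
$$\mathsf I(y)\le0.114+\mathsf J(y),\qquad\mathsf J(y)=\int_0^y(y-s)k(s)\d s-0.09y^2 .$$
The function $\mathsf J$ is convex on $[s_0,\frac{25}9]$ and concave afterwards. We have $\mathsf J(s_0)<-0.043$, and for $y\ge2$
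$$\mathsf J(y)=\frac y2\log\frac y2-\frac{s_0}6y+\frac{69}{128}-0.09y^2 .$$
This formula gives $\mathsf J(3.9)<-0.041$ and $\mathsf J'(4)<0<\mathsf J'(3.9)<0.001$. Hence $\mathsf J<-0.04$ on $[s_0,\infty)$, and $\mathsf I<0.075$ there. \qed

\end{document}
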